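\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\vec 1}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\trim}{\mathsf{trim}}
\newcommand{\clip}{\mathsf{clip}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GOE}{GOE}

\title{Sharp, robust approximate message passing in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
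We study how accurately approximate message passing (AMP) can be simulated on a spiked Gaussian matrix $X\in\R^{n\times n}$ after an adversary rewrites an $\eps n\times\eps n$ principal minor.
For every iteration with Lipschitz denoisers, we recover the output on the uncorrupted $X$ with mean squared error $O(\eps)$ in time $\widetilde O(n^2)$.
Ivkov and Schramm obtained error $\eps\cdot\mathrm{polylog}\frac1\eps$ in time $O(\eps n^4)$, for two restricted classes of iterations.
Low-degree polynomials cannot beat the rate $\eps$, and beating it efficiently at $\eps=n^{-1/2}$ would find planted cliques of size $o(\sqrt n)$.
With unbounded running time, we show that the optimal rate is $\Theta(\eps^2\log^2\frac1\eps)$.
Finally, when the corrupted entries may lie anywhere, we show that the threshold for robust simulation is $n^{3/2}$ entries.
\end{abstract}

\tableofcontents

\section{Introduction}

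Approximate Message Passing (AMP) is a standard method for extracting a structured rank-one signal from a noisy matrix $X$.
It alternates multiplication by $X$ with a coordinate-wise ``denoiser,'' and in many models it has the best accuracy known for an efficient algorithm~\cite{BM11,DAM17,MV21,FVRS22}.
However, a small corrupted block of $X$ can ruin its output.

Ivkov and Schramm asked whether the output of AMP on $X$ can be recovered after an $\eps n\times\eps n$ principal minor is changed adversarially.
For pure noise, they gave a semidefinite program~\cite{IS24} and then a spectral algorithm with mean squared error $O(\eps\log\frac1\eps)$ for Lipschitz denoisers~\cite{IS25}.
The work closest to ours is~\cite{IS26}, which allows a subgaussian spike.
Its main theorem gives error $O(\eps\log\frac1\eps)$ for ``expanding'' iterations and $O(\eps\log^{2T+1}\frac1\eps)$ for $T$-step ``controlled'' iterations, in time $O(\eps n^4)$.

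We remove the restriction to these two classes, remove every logarithm from the error, weaken the assumption on the spike, and make the running time nearly linear in the size of the input.
We also prove a matching lower bound, conditional for polynomial time and unconditional for low-degree polynomials.
The main tool is a procedure that multiplies a given vector by the \emph{uncorrupted} matrix.

\subsection{Setup \& Definitions}

\subsubsection{Spiked matrix model}

\begin{definition}[Spiked Gaussian matrix]
Let $\lambda\ge0$ and $X=\frac\lambda n vv^\top+G$.
Here $G\sim\GOE(n)$ is symmetric with independent centered Gaussian entries, of variance $1/n$ above the diagonal and $2/n$ on it.
Independently of $G$, the $v_i$ are i.i.d.\ copies of a variable $V$ with $\E V^2=1$ and $\E|V|^p<\infty$ for some $p>4$.
We write $\Lambda=1+\lambda$, and $\theta,\varphi$ for the top eigenvalue and unit eigenvector of $X$.
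\end{definition}

Whenever $\varphi$ is used, we assume $\lambda\ge\lambda_0$ for some $\lambda_0>1$.
The letters $C,c$ denote absolute constants.
\textbf{The letter $K$ denotes a constant depending only on the law of $V$, on $p$, and (when $\varphi$ is used) on $\lambda_0$.}
Constants may change from line to line.
We fix $\lambda$ and the iteration as $n\to\infty$, while $\eps$ may depend on $n$.
Algorithms know these parameters, and we count arithmetic operations.

\subsubsection{Approximate Message Passing}

\begin{definition}[Lipschitz AMP iteration]\label{def:amp}
The iteration begins at the \emph{flat start} $x^0=\one$ or the \emph{spectral start} $x^0=\sqrt n\varphi$.
It sets $\widetilde x^0=a_0x^0$ for a scalar $|a_0|\le\Lambda$, and then
\[
x^{t+1}=f_t(\widetilde x^0,\dots,\widetilde x^t)\quad(t\ge0),\qquad
\widetilde x^t=Xx^t-\sum_{s<t}b_{t,s}x^s\quad(t\ge1),
\]
with $f_t:\R^{t+1}\to\R$ applied coordinate-wise. The output is $x^T$.
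For $L\ge1$, the iteration is \emph{$L$-Lipschitz} if $|f_t(z)-f_t(z')|\le L\|z-z'\|_1$, $|f_t(0)|\le L$ and $|b_{t,s}|\le L$.
We put $r=12L\Lambda$.
\end{definition}

As in~\cite{IS25,IS26}, the Onsager coefficients $b_{t,s}$ are deterministic.
Since $\varphi$ is only defined up to sign, a spectral start has two runs.
Our algorithms try both signs and return two vectors, one approximating each run.

For comparison, we recall the classes of~\cite{IS26}.
In both, $a_0=\lambda\ge1/\sqrt2$, the denoiser $f_t$ depends only on $\widetilde x^t$, and $b_{t,s}=0$ for $s<t-1$.

\begin{definition}[Expanding iteration~\cite{IS26}]
An $L$-Lipschitz iteration with $f_t(0)=0$ is \emph{$(L,c_1,c_2)$-expanding}, for $c_1,c_2\le1$, if with high probability $\|x^{t+1}\|\ge c_1\|\widetilde x^t\|$ for $t\ge0$ and $\|x^{t+1}\|\ge c_2\lambda\|x^t\|$ for $t\ge1$.
\end{definition}

\begin{definition}[Controlled iteration~\cite{IS26}]
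An iteration is \emph{$(B,c_1,c_2)$-controlled}, for $B,c_1,c_2\ge1$, if:
\begin{itemize}
\item each $f_t$ is bounded by $B$ and is $B^2\lambda$-Lipschitz, and $c_2\|x^T\|^2\ge n$ with high probability;
\item when $\lambda\ge4$, we have $\mu_t\ge\lambda/2$, and $f_t$ is $\frac{c_1}\lambda$-Lipschitz on $[\mu_t(u-\frac15),\mu_t(u+\frac15)]$ for each $u$ in the support of $V$.
\end{itemize}
This definition refers to state evolution~\cite{BM11,MV21,FVRS22}: the empirical law of $(v_i,\widetilde x_i^t)$ converges to that of $(V,\mu_tV+\sigma_tZ)$, where $Z$ is an independent standard Gaussian and $\sigma_t\le B$.
The Onsager coefficient is $b_{t+1,t}=\E f_t'(\mu_tV+\sigma_tZ)$.
(The step $t=0$ of a flat start is exempt, and $b_{1,0}=0$ is also allowed.)
\end{definition}

Non-negative PCA is expanding, and $\Z_2$ synchronization and Bayes-optimal sparse PCA are controlled~\cite{IS26}.
Definition~\ref{def:amp} also covers soft thresholding with arbitrary thresholds, which that paper leaves aside, and denoisers with memory.

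\subsubsection{Corruption model}

\begin{definition}[$\eps$-principal minor corruption~\cite{IS24}]
A symmetric matrix $Y=X+E$ is an \emph{$\eps$-principal minor corruption} of $X$ if $E$ is supported on $S\times S$ for a set $S$ of size at most $k=\eps n$.
The adversary may know $v$ and $G$.
We take $k$ to be an integer with $k\ge\log n$.
\end{definition}

Our upper bounds hold \emph{with high probability} in the following sense.
With probability $1-o(1)$ over $X$, for every allowed $Y$, the algorithm succeeds with probability $1-o(1)$ over its own coins.

\subsection{Results}

\begin{theorem}[Main theorem]\label{thm:main}
For every $L$-Lipschitz $T$-step AMP iteration, there is an algorithm that takes an $\eps$-principal minor corruption of $X$, runs in time $\widetilde O(Tn^2)$, and with high probability returns $\hat x$ with
\[
\tfrac1n\|\hat x-x^T\|^2\le K(12L\Lambda)^{2T}\,\eps .
\]
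For the classes of~\cite{IS26}, the same algorithm satisfies bounds that are uniform in $\lambda$:
\begin{itemize}
\item if the iteration is $(L,c_1,c_2)$-expanding, then $\|\hat x-x^T\|^2\le Kc_1^{-2}(30L/c_2)^{2T}\,\eps\,\|x^T\|^2$;
\item if it is $(B,c_1,c_2)$-controlled, then $\|\hat x-x^T\|^2\le (KB^5c_1)^{2T}c_2\,\eps\,\|x^T\|^2$.
\end{itemize}
\end{theorem}

For $\sigma$-subgaussian $V$, the corresponding factors in~\cite{IS26} are $O(\frac{L^3}{c_1c_2^2})^{2T}\sigma^2\eps\log\frac1\eps$ and $O(B^5c_1)^{2T}c_2\sigma^2\eps\log^{2T+1}\frac1\eps$.
We improve their eigenvector algorithm in the same way.

\begin{theorem}[Robust PCA]\label{thm:pca}
Given an $\eps$-principal minor corruption of $X$, one can compute in time $\widetilde O(n^2)$ a unit vector $w$ such that $\min_\pm\|w\pm\varphi\|^2\le K\eps$ with high probability.
\end{theorem}

For $\Z_2$ synchronization we reach the Bayes-optimal limit of AMP, with no dependence on $T$.

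\begin{corollary}[Robust Bayes estimation]\label{cor:bayes}
Let $V$ be uniform on $\{\pm1\}$ and $\lambda>1$.
Given an $\eps$-principal minor corruption of $X$, one can compute in time $\widetilde O(n^2)$ a vector $\hat m$ such that $n^{-2}\|\hat m\hat m^\top-\E[vv^\top\mid X]\|_F^2\le O_\lambda(\eps)+o(1)$ with high probability.
\end{corollary}

Our lower bounds concern $X\one$ and $X^2\one-\one$.
These are the iterates $x^2$ and $x^3$ of AMP with identity denoisers and a flat start.
The bounds hold for every $\lambda$ and $V$.

\begin{theorem}[Computational lower bound]\label{thm:hard}\leavevmode
\begin{enumerate}
\item Let $\eps n=\lfloor\sqrt n\rfloor$. Suppose a polynomial-time algorithm achieves $\frac1n\|\hat x-X\one\|^2=o(\eps)$ with high probability. Then planted cliques of some size $o(\sqrt n)$ in $G(n,\frac12)$ can be found in polynomial time.
\item For $\eps\le c$ there is a random $Y$, which is an $\eps$-principal minor corruption with high probability, such that $\frac1n\E\|\hat x(Y)-X\one\|^2\ge c\eps$ for every polynomial map $\hat x$ of degree at most $D$, where $1\le D\le c\eps^2n$.
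\end{enumerate}
\end{theorem}

\begin{theorem}[Statistical rate]\label{thm:stat}
If $V$ is subgaussian, then for every $L$-Lipschitz iteration an exponential-time algorithm achieves $\frac1n\|\hat x-x^T\|^2\le Kr^{2T}\eps^2\log^2\frac e\eps$ with high probability.
Conversely, for $\eps\le c$ there is an adversary against which every estimator has $\frac1n\|\hat x-(X^2\one-\one)\|^2\ge c\eps^2\log^2\frac1\eps$ with high probability.
\end{theorem}

Ivkov and Schramm~\cite{IS26} ask whether planted AMP can withstand \emph{strong contamination}, in which the corrupted entries lie anywhere.
The answer changes at $n^{3/2}$ entries.

\begin{theorem}[Strong contamination]\label{thm:strong}
Let $V$ be subgaussian, fix $\eta\in(0,\frac12)$, and let $Y$ be symmetric and differ from $X$ in at most $\eta n^{3/2}$ entries.
For every $L$-Lipschitz iteration, one can compute in time $\widetilde O(Tn^2)$ a vector $\hat x$ with $\frac1n\|\hat x-x^T\|^2\le Kr^{2T}\eta\log^{3/2}\frac1\eta$ with high probability.
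Conversely, an adversary who with high probability changes at most $\lambda n^{3/2}$ entries can make $Y$ independent of $v$.
\end{theorem}

\subsection{Discussion}

Theorems~\ref{thm:main}, \ref{thm:hard} and~\ref{thm:stat} exhibit a nearly quadratic information-computation gap for robust AMP.
At $\lambda=0$, Theorem~\ref{thm:main} also improves the error and running time of~\cite{IS25} for Gaussian noise and Lipschitz denoisers; that work additionally handles subgaussian noise and polynomial denoisers.
The scale $n^{3/2}$ appeared as an obstruction for pure noise in~\cite[Observation 1.11]{IS24}.
Related work aims to recover the signal itself.
Ding, d'Orsi, Hua and Steurer~\cite{DdHS23} obtain weak recovery for $\Z_2$ synchronization with corrupted rows and columns.
Hopkins, Hua, Mohanty, Rajaraman and Steurer~\cite{HHM26} approach optimal accuracy in the corrupted sparse block model in nearly linear time.

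Several ingredients are borrowed.
Random removal of indices comes from~\cite{IS25}, and delocalization as a stopping rule comes from~\cite{IS26}.
Speeding up a filter with sketched scores and a trace potential is standard in robust statistics~\cite{DHL19,DKPP23}.
So is the gain from certifying that a covariance is near the identity~\cite{DKK16}.
Our new step is to apply such a certificate to each level set of the vector being multiplied, and to use it without discarding columns.
Moment bounds for AMP iterates appear in, e.g.,~\cite{CL21}; we give a short proof of the form we need.

Some questions remain.
We have not optimized $K$ in terms of $V$ and $\lambda_0$, whereas~\cite{IS26} gives explicit dependence on $\sigma$ and the spectral gap.
Outside Corollary~\ref{cor:bayes}, our bounds are still exponential in $T$.
For $\eps\gg n^{-1/2}$ our evidence of hardness is the low-degree bound alone.
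We do not claim that the rate in Theorem~\ref{thm:strong} is sharp.

\subsection{Technical Overview}

AMP accesses $X$ only through products, so the task is to estimate $Xy$ from $Y$.
Earlier algorithms delete $O(k)$ rows and columns until the operator norm is bounded.
This loses a logarithm twice, because the $k$ largest entries of a Gaussian vector have squared norm about $k\log\frac1\eps$.
The deleted indices may be the heaviest ones, and the surviving part of $E$ may act on the heaviest entries of $y$.

We use the fact that we know where $y$ is heavy.
Let $H$ be a set of $hn$ coordinates on which $|y_i|\lesssim h^{-1/p}$, and ignore $\lambda$ and logarithms.
The Gram matrix of the columns of $X$ in $H$ is within $\sqrt h$ of the identity.
We set aside a set $R$ of $O(k)$ columns so that the same holds for $Y$.
For $w$ supported on $S\cap H\setminus R$, the vectors $Yw$ and $Xw$ agree outside $S$, and $Xw$ has little mass on $S$.
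Thus any corruption must \emph{increase} $\|Yw\|$, and the Gram bound forces $\|Ew\|\lesssim h^{1/4}\|w\|$.
The set $H$ therefore contributes error $h^{1/4-1/p}\sqrt k$, which sums to $O(\sqrt k)$ over dyadic $h$ when $p>4$.

The columns in $R$ are still used.
Since $y_R$ is sparse, $Xy_R$ has very little mass on any $2k$ coordinates.
We estimate it by computing $Yy_R$ and zeroing the $k$ largest entries.

For the eigenvector, the same filter gives a constant-accuracy warm start, and power iteration with robust products reduces the squared error to $O(\eps)$.
For hardness, observe that an estimate of $X\one$ with squared error $o(k)$ reveals $E\one$, and so locates a planted submatrix below the spectral threshold.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\bar H=[n]\setminus H$.
The restrictions $x_H$ and $M_{H,H'}$ are padded with zeros.
Define
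\[
|x|_p=\Big(\frac1n\sum_i|x_i|^p\Big)^{1/p},\quad
\|x\|_{(m)}=\max_{|H|\le m}\|x_H\|,\quad
\|M\|_{(m)}=\max_{|H|\le m}\|M_{H,H}\|,
\]
and $\ell(h)=\sqrt{h\log(e/h)}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|x\|_{(hn)}\le h^{1/2-1/p}|x|_p\sqrt n .
\end{equation}
The next two propositions are proved in Appendix~\ref{app}.

\subsection{Spiked matrices}

\begin{proposition}[Spectral properties]\label{prop:spec}
With high probability, the following hold.
\begin{enumerate}
\item $\|X\|\le3\Lambda$, and for all $h\in(0,1]$, $\|X\|_{(hn)}\le K\Lambda\ell(h)$ and $\|X^2-I\|_{(hn)}\le K\Lambda^2\ell(h)$.
\item If $\lambda\ge\lambda_0$, then $\theta\ge\max(2,\Lambda/2)$ and $|\langle\varphi,v\rangle|\ge\gamma\sqrt n$, and every other eigenvalue has magnitude at most $\min(3,(1-\gamma)\theta)$. Here $\gamma\in(0,\frac12)$ depends only on $\lambda_0$.
\end{enumerate}
\end{proposition}

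Let $\alpha=\frac12(\frac14+\frac1p)$, so that $\max(\frac18,\frac1p)<\alpha<\frac14$.
Since $\ell(h)\le Kh^{2\alpha}$, we may fix a constant $K_0$ of the same kind as $K$ such that, for all $h>0$,
\begin{equation}\label{eq:rip}
\|X\|_{(hn)}\le\kappa(h),\qquad\|X^2-I\|_{(hn)}\le\kappa(h)^2,\qquad\text{where }\kappa(h)=K_0\Lambda h^\alpha .
\end{equation}

\subsection{Delocalization and stability}

\begin{proposition}[Iterates are delocalized]\label{prop:deloc}
With high probability, for all $t\le T$ and $z\in\{x^t,Xx^t/\Lambda\}$, we have $|z|_p\le Kr^t$.
If $V$ is subgaussian, then also $\|z\|_{(hn)}\le Kr^t\ell(h)\sqrt n$ for all $h\in(0,1]$.
\end{proposition}

Taking $t=0$ gives $|\varphi|_p\le K/\sqrt n$, and hence $\|\varphi\|_{(hn)}\le Kh^{1/4}$.
In all upper bounds we condition on both propositions.
We also truncate the entries of $Y$ to $[-3\Lambda,3\Lambda]$, which changes no uncorrupted entry.

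\begin{lemma}[Stability]\label{lem:stab}
Suppose $\|X\|\le3\Lambda$. Then $\|x^t\|\le r^t\sqrt n$.
Moreover, run the iteration from $y^0$, using vectors $z^t$ in place of the products $Xy^t$. If
\[
\|y^0-x^0\|\le\zeta\qquad\text{and}\qquad\|z^t-Xx^t\|\le4\Lambda\|y^t-x^t\|+\Lambda r^t\zeta\quad(t\ge1),
\]
then $\|y^t-x^t\|\le r^t\zeta$ for all $t$.
\end{lemma}

\begin{proof}
Assume both conclusions up to time $t$.
Since $L\sum_{j<s}r^j\le r^s$, for $s\le t$ we have $\|\widetilde x^s\|\le4\Lambda r^s\sqrt n$ and $\|\widetilde y^s-\widetilde x^s\|\le6\Lambda r^s\zeta$.
As $\sum_{s\le t}r^s\le2r^t$, this gives $\|x^{t+1}\|\le(L+8L\Lambda r^t)\sqrt n$ and $\|y^{t+1}-x^{t+1}\|\le12L\Lambda r^t\zeta$.
\end{proof}

If $\eps$ or $\eta$ exceeds a small constant $1/K$, a trivial output meets our upper bounds after enlarging $K$.
So in proving them we assume that $\eps$ and $\eta$ are sufficiently small.

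\section{Making Lipschitz AMP Robust to Principal Minor Corruptions}

The following theorem is the basis of this section.

\begin{theorem}[Robust matrix-vector products]\label{thm:mult}
Given an $\eps$-principal minor corruption $Y$ and any $y\in\R^n$, Algorithm~\ref{alg:mult} satisfies the following with probability $1-O(n^{-2})$.
It runs in time $\widetilde O(n^2)$, its error $e=\Mult(y)-Xy$ is $2k$-sparse, and for every $x\in\R^n$,
\[
\|e\|\le K\Lambda\big(\sqrt k\,|x|_p+\eps^\alpha\|y-x\|\big).
\]
\end{theorem}

\subsection{A fast filter}

\begin{algorithm}[Filter]\label{alg:filter}
\textbf{Input:} A symmetric $M$ with $\|M\|\le n^{O(1)}$ that can be applied to a vector in time $O(n^2)$, an integer $q=O(\log n)$, a constant $\beta\in(0,1)$, and a stopping rule.

\noindent\textbf{Operation:} Set $R=\varnothing$ and repeat the following round.
\begin{itemize}
\item Let $A=M_{\bar R,\bar R}$, and let $\pi$ be the diagonal of $\Sigma=A^{2q}/\tr A^{2q}$. Compute a probability vector $\hat\pi$ with $\pi/2\le\hat\pi\le2\pi$. (Skip this if $A=0$.)
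\item If the stopping rule holds, stop.
\item Draw indices without replacement, with probabilities proportional to $\hat\pi$, and add them to $R$. End the round once the indices drawn in it have $\hat\pi$-mass at least $\beta/4$.
\end{itemize}
\textbf{Output:} The set $R$.
\end{algorithm}

\begin{lemma}\label{lem:filter}
Let $|S|\le m$, where $m\ge\log n$.
Suppose that $\|A\|\ge1$ and $\pi(S)\ge\beta$ in every round that begins with $|R|\le100m/\beta$ and does not stop.
Then with probability $1-O(n^{-2})$, the filter stops in time $\widetilde O(n^2)$ with $|R|\le100m/\beta$.
\end{lemma}

\begin{proof}
\textbf{Size of $R$.}
Before each draw in such a round, the undrawn part of $S$ has $\hat\pi$-mass at least $\beta/2-\beta/4$.
So each draw lands in $S$ with conditional probability at least $\beta/4$.
At most $m$ draws can land in $S$.
By a Chernoff bound, more than $100m/\beta$ draws occur with probability at most $e^{-10m}$.

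\textbf{Runtime.}
Let $\Gamma$ be a fresh $n\times C\log n$ Gaussian matrix.
With probability $1-n^{-5}$, the squared row norms of $A^q\Gamma$ are proportional to $\pi$ up to factors in $[\frac23,\frac43]$.
Normalizing them gives $\hat\pi$ in time $O(n^2\log^2n)$.

Let $R',A'$ be the values after a round, and let $(w_i)$ be an orthonormal eigenbasis of $A'$ on the coordinates outside $R'$. By Jensen's inequality,
\[
\tr (A')^{2q}=\sum_i(w_i^\top Aw_i)^{2q}\le\sum_iw_i^\top A^{2q}w_i=\sum_{j\notin R'}(A^{2q})_{jj}\le(1-\beta/8)\tr A^{2q}.
\]
This trace starts below $n^{O(q)}$ and is at least $1$ while the filter continues. Hence there are $O(\log^2n)$ rounds.
\end{proof}

\subsection{Robust matrix-vector products}

\begin{algorithm}[$\Mult$]\label{alg:mult}
\textbf{Input:} The matrix $Y$ and a vector $y$.

\noindent\textbf{Operation:}
\begin{itemize}
\item Rank the coordinates by decreasing $|y_i|$. Let $H_0$ be the first $k$, and for $j\ge1$ let $H_j$ be those with rank in $(2^{j-1}k,2^jk]$. For each nonempty $H_j$, put $h_j=2^j\eps\le2$ and $\kappa_j=\kappa(h_j)$.
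\item Run the filter on the block-diagonal matrix $M=\sum_j\kappa_j^{-2}(Y^2-I)_{H_j,H_j}$, with $q=\lceil\log_2n\rceil$ and $\beta=\frac1{20}$. In each round, estimate $\|A\|$ by a number in $[\|A\|/2,\|A\|]$ using the power method, and stop if the estimate is at most $4$.
\end{itemize}
\textbf{Output:} $\Mult(y)=Yy_{\bar R}+\trim(Yy_R)$, where $\trim$ zeroes the $k$ entries of largest magnitude.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
\textbf{The filter succeeds.}
We never form $M$; applying its $j$th block takes time $O(n|H_j|)$.
The columns of $Y$ and $X$ outside $S$ agree, so $(Y^2)_{\bar S,\bar S}=(X^2)_{\bar S,\bar S}$.
Thus $\|M_{\bar S,\bar S}\|\le1$ by~\eqref{eq:rip}.

In a round that does not stop, $\mu=\|A\|>4$.
Let $z$ be a unit eigenvector of $A$ whose eigenvalue has magnitude at least $\mu/2$.
Restricting the eigenvalue equation to $\bar S$ gives $(\mu/2-1)\|z_{\bar S}\|\le\mu\|z_S\|$, so $\|z_S\|^2\ge\frac1{17}$.
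The other eigenvectors have total weight at most $n4^{-q}\le1/n$ in $\Sigma$.
Hence $\pi(S)\ge\frac1{20}$.
By Lemma~\ref{lem:filter}, the filter stops in time $\widetilde O(n^2)$ with $|R|\le2000k$ and $\|M_{\bar R,\bar R}\|\le8$.

\textbf{Columns outside $R$.}
Let $w=y_{S\cap H_j\setminus R}$.
Then $\|Yw\|^2\le(1+8\kappa_j^2)\|w\|^2$, while $\|Xw\|^2\ge(1-\kappa_j^2)\|w\|^2$ by~\eqref{eq:rip}.
Since $Yw$ and $Xw$ agree outside $S$,
\[
\|(Yw)_S\|^2-\|(Xw)_S\|^2=\|Yw\|^2-\|Xw\|^2\le9\kappa_j^2\|w\|^2 .
\]
Also $\|(Xw)_S\|\le\|X\|_{(k)}\|w\|\le\kappa_j\|w\|$.
Therefore $\|Ew\|\le\|(Yw)_S\|+\|(Xw)_S\|\le5\kappa_j\|w\|$.

For $j\ge1$, each $i\in H_j$ is outranked by $2^{j-1}k$ coordinates, so $y_i^2\le\|y\|_{(h_jn)}^2/(2^{j-1}k)$.
As $w$ is $k$-sparse, $\|w\|^2\le2^{1-j}\|y\|^2_{(h_jn)}$, and this also holds for $j=0$.
Summing over $j$,
\[
\|Ey_{\bar R}\|\le C\,N(y),\qquad\text{where }N(y)=\sum_j\kappa_j2^{-j/2}\|y\|_{(h_jn)}.
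\]

\textbf{Columns in $R$.}
Let $z=Xy_R$ and $z'=Yy_R$, and let $U$ be the set of trimmed coordinates.
Since $z$ and $z'$ agree outside $S$, we have $\trim(z')-z=z'_{S\setminus U}-z_{S\cup U}$.
Because $|S\setminus U|\le|U\setminus S|$, the choice of $U$ gives $\|z'_{S\setminus U}\|\le\|z'_{U\setminus S}\|=\|z_{U\setminus S}\|$. Thus
\[
\|\trim(z')-z\|\le2\|z_{S\cup U}\|\le2\|X\|_{(2002k)}\|y_R\|\le C\kappa_0\|y\|_{(k)}\le C\,N(y).
\]

\textbf{Output guarantee.}
We have shown that $e$ is supported on $S\cup U$ and that $\|e\|\le CN(y)$.
Since $N$ is a norm, $N(y)\le N(x)+N(y-x)$.
By~\eqref{eq:holder} and the bound $\|\cdot\|_{(m)}\le\|\cdot\|$,
\[
N(x)\le K_0\Lambda\sqrt k\,|x|_p\sum_jh_j^{\alpha-1/p},\qquad
N(y-x)\le K_0\Lambda\eps^\alpha\|y-x\|\sum_j2^{j(\alpha-1/2)}.
\]
Both geometric sums are at most $K$, because $\frac1p<\alpha<\frac12$ and $h_j\le2$.
\end{proof}

\subsection{Robust PCA}

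We state the warm start in a form that also applies to strong contamination.

\begin{lemma}[Warm start]\label{lem:warm}
There is a constant $\eps_1\ge1/K$ with the following property.
Let $W$ be symmetric with entries bounded by $3\Lambda$, and suppose $\|(W-X)_{\bar S,\bar S}\|\le\eps_1\theta$ for some $|S|\le\eps_1n$.
From $W$, one can find in time $\widetilde O(n^2)$ a unit vector $w$ with $\min_\pm\|w\pm\varphi\|\le\gamma/8$ with high probability.
\end{lemma}

\begin{proof}
Choose $\beta$ small in terms of $\gamma$.
Then choose $\eps_1\le\beta$ so that $\|\varphi\|_{(101m/\beta)}\le\beta$, where $m=\lfloor\eps_1n\rfloor$.
Run the filter on $W$ with $q=\lceil\beta^{-1}\log n\rceil$, stopping when the $m$ largest entries of $\hat\pi$ sum to at most $44\sqrt\beta/\gamma$.

Consider a round with $|R|\le100m/\beta$, and let $Q=[n]\setminus(R\cup S)$.
For symmetric $M$ and unit $z$, we have $|z^\top Mz-z_Q^\top Mz_Q|\le2\|M\|\|z_{\bar Q}\|$. In particular,
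\[
\|A\|\ge\varphi_Q^\top W\varphi_Q\ge\varphi_Q^\top X\varphi_Q-\beta\theta\ge(1-3\beta)\theta\ge1 .
\]
Let $z$ be a unit eigenvector of $A$ whose eigenvalue has magnitude at least $(1-\beta)\|A\|$.
It vanishes on $R$, so $|z_Q^\top Wz_Q|\ge(1-\beta-2\|z_S\|)\|A\|$.
It follows that $|z^\top Xz|\ge(1-5\beta-4\|z_S\|)\theta$.
The spectral gap now gives $1-\langle z,\varphi\rangle^2\le(5\beta+4\|z_S\|)/\gamma$.
The remaining eigenvectors have total weight at most $n(1-\beta)^{2q}\le1/n$ in $\Sigma$. Averaging,
\begin{equation}\label{eq:warm}
1-\varphi^\top\Sigma\varphi\le\big(6\beta+4\sqrt{\pi(S)}\big)/\gamma .
\end{equation}

For $|U|\le m$, every unit $z$ satisfies $\|z_U\|^2\le2\beta^2+2(1-\langle z,\varphi\rangle^2)$.
So if $\pi(S)<\beta$, then~\eqref{eq:warm} gives $\pi(U)\le22\sqrt\beta/\gamma$ for all such $U$, and the filter stops.
Thus Lemma~\ref{lem:filter} applies.

When the filter stops, $\pi(S)\le88\sqrt\beta/\gamma$, so the right side of~\eqref{eq:warm} is at most $\iota=C\beta^{1/4}\gamma^{-3/2}$.
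Then the top eigenvalue of $\Sigma$ is at least $1-\iota$, the others sum to at most $\iota$, and the top eigenvector has squared correlation at least $1-2\iota$ with $\varphi$.
For small $\beta$, the power method on $A^{2q}$ finds the required $w$ in $O(\log n)$ steps.
\end{proof}

\begin{lemma}[Noisy power iteration]\label{lem:power}
Let $\zeta\le\gamma^2/100$.
Suppose that from any unit $w$ with $\|w-\varphi\|\le\gamma/8$ we can compute $z$ with $\|z/\theta-\varphi\|\le(1-\gamma/2)\|w-\varphi\|+\zeta$.
Starting from such a $w$, iterate $w\leftarrow z/\|z\|$.
After $K\log n$ steps, every iterate satisfies $\|w-\varphi\|\le8\zeta/\gamma+1/n$.
\end{lemma}

\begin{proof}
Let $s=\|z/\theta-\varphi\|\le\gamma/7$.
The angle between $z$ and $\varphi$ is acute and has sine at most $s$.
So the new error is at most $s/\sqrt{1-s^2}\le(1-\gamma/4)\|w-\varphi\|+2\zeta$.
This is again at most $\gamma/8$, and the claim follows by iterating.
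\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
Apply Lemma~\ref{lem:warm} to $Y$, and choose the sign of $\varphi$ to match its output.
For unit $w$, write $d=w-\varphi$ and $z=\Mult(w)=\theta\varphi+Xd+e$.
Since $\langle d,\varphi\rangle=-\|d\|^2/2$, the spectral gap and Theorem~\ref{thm:mult} with $x=\varphi$ give
\[
\|Xd\|\le\theta\big((1-\gamma)\|d\|+\|d\|^2/2\big),\qquad\|e\|\le K\theta\big(\sqrt\eps+\eps^\alpha\|d\|\big).
\]
For small $\eps$, Lemma~\ref{lem:power} therefore applies with $\zeta=K\sqrt\eps$.
\end{proof}

\subsection{Robust AMP for Lipschitz and expanding iterations}

\begin{algorithm}[Robust AMP]
\textbf{Input:} The matrix $Y$ and an AMP iteration.

\noindent\textbf{Operation:}
\begin{itemize}
\item For a flat start, set $y^0=\one$. For a spectral start, compute $w$ as in Theorem~\ref{thm:pca}, take two more power steps, and set $y^0=\pm\sqrt n\,w$.
\item Run the iteration from $y^0$, using $\Mult(y^t)$ in place of $Xy^t$.
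\end{itemize}
\textbf{Output:} $\hat x=y^T$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, general and expanding cases]
The algorithm makes $T+O(\log n)$ calls to $\Mult$, and with high probability all succeed.
We have $\|y^0-x^0\|\le K\sqrt k$.
By Theorem~\ref{thm:mult} with $x=x^t$ and Proposition~\ref{prop:deloc},
\[
\|\Mult(y^t)-Xx^t\|\le(3+K\eps^\alpha)\Lambda\|y^t-x^t\|+K\Lambda r^t\sqrt k .
\]
For small $\eps$, Lemma~\ref{lem:stab} gives $\|y^T-x^T\|\le Kr^T\sqrt k$, which is the general bound.
For an expanding iteration, $\|x^T\|\ge c_1(c_2\lambda)^T\sqrt n$ and $r\le30L\lambda$, which gives the relative bound.
\end{proof}

\subsection{Robust AMP for controlled iterations}

When $\lambda$ is large, a controlled denoiser contracts errors by about $\lambda$ on most coordinates, but may amplify them by about $\lambda$ on a few.
We track these two kinds of error with different weights.

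\begin{proof}[Proof of Theorem~\ref{thm:main}, controlled case]
Write $d^t=y^t-x^t$. Since $c_2\|x^T\|^2\ge n$, it suffices to show $\|d^T\|\le(KB^5c_1)^T\sqrt k$.
Let $K_1$ be a large constant of the same kind as $K$.
If $\lambda\le K_1B^{3/2}$, the general bound with $L=B^2\Lambda$ suffices.
So assume $\lambda>K_1B^{3/2}$, and put $h=\lambda^{-32}$ and $D=40Bc_1$.

Call $i$ \emph{bad} at time $t$ if $|\widetilde x_i^t-\mu_tv_i|>\lambda/20$.
Since $\lambda^2/B^2\ge K_1^{4/3}\lambda^{2/3}$, we have $\Pr[\sigma_t|Z|\ge\lambda/20]\le h/2$.
By state evolution, with high probability at most $hn$ coordinates are bad.
Also $|b_{t+1,t}|\le c_1/\lambda+B^2\lambda h\le2c_1/\lambda$.
If $i$ is not bad, then
\[
|f_t(\widetilde y_i^t)-f_t(\widetilde x_i^t)|\le\tfrac D\lambda\,|\widetilde y_i^t-\widetilde x_i^t|.
\]
Indeed, the local Lipschitz bound applies when $|\widetilde y_i^t-\widetilde x_i^t|\le\lambda/20$, and otherwise we use $|f_t|\le B$.

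Write $\widetilde y^t-\widetilde x^t=u^t+e^t$ with $e^t$ a $2k$-sparse vector.
For $t\ge1$ we take $u^t=Xd^t-b_{t,t-1}d^{t-1}$, using Theorem~\ref{thm:mult}.
Split $d^{t+1}=s+g$, where $s$ is the restriction to the bad coordinates and the support of $e^t$. Then
\begin{equation}\label{eq:split}
\lambda\|g\|\le D\|u^t\|,\qquad\|s\|\le3B\sqrt k+\min\big\{2B\sqrt{hn},\ B^2\lambda\|u^t\|_{(hn)}\big\}.
\end{equation}
For a flat start $d^0=d^1=0$, so we do not need this at $t=0$.

\textbf{The case $\eps\ge h$.}
Take $u^0=\lambda d^0$ and $d^{-1}=0$.
Then~\eqref{eq:split} gives $\|d^{t+1}\|\le5B\sqrt k+4D\|d^t\|+D^2\|d^{t-1}\|$.
By induction, $\|d^t\|\le K(6D)^t\sqrt k$.

\textbf{The case $\eps<h$.}
Let $[d]$ be the infimum of $\|s\|+\lambda\|g\|$ over all decompositions $d=s+g$ with $s$ a $3hn$-sparse vector. Note that $\|d\|\le[d]$.
Since $h^\alpha\le\lambda^{-4}$, \eqref{eq:rip} gives $\|X\|_{(4hn)}\le1/\lambda$, and $\|X_{H,[n]}\|\le2$ whenever $|H|\le3hn$. Hence
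\begin{equation}\label{eq:weighted}
\|Xd\|\le4[d],\qquad\lambda\|Xd\|_{(hn)}\le2[d].
\end{equation}
Combining this with~\eqref{eq:split}, for $t\ge1$,
\[
[d^{t+1}]\le3B\sqrt k+(D+B^2)\big(4[d^t]+2c_1[d^{t-1}]\big).
\]
Thus $[d^t]\le K(CB^2c_1)^t\sqrt k$, provided that for a spectral start we can choose $u^0$ with
\begin{equation}\label{eq:init}
[d^0]+\|u^0\|+\lambda\|u^0\|_{(hn)}\le K\sqrt k .
\end{equation}

Consider either of the last two power steps, $w^+=(Xw+e)/\theta'$, where $\theta'\ge\theta/2\ge\lambda/4$.
The errors $d=w-\varphi$ and $d^+=w^+-\varphi$ have norm at most $K\sqrt\eps$, and $e$ is $2k$-sparse with $\|e\|\le K\lambda\sqrt\eps$.
With $\xi=\theta/\theta'-1$,
\[
d^+=e/\theta'+\big(Xd/\theta'+\xi\varphi\big).
\]
Take the inner product with $\varphi$.
We have $\langle d,\varphi\rangle=-\|d\|^2/2$, the same for $d^+$, and $|\langle e,\varphi\rangle|\le K\eps^{1/4}\|e\|$.
So $|\xi|\le K\eps^{3/4}\le K\sqrt\eps/\lambda^2$.
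Moreover, $\|Xd\|\le3\|d\|+\theta\|d\|^2/2\le K\sqrt\eps$.
Hence $[d^+]\le K\sqrt\eps$ in both steps.
In the last step we therefore also have $[d]\le K\sqrt\eps$, and we set $u^0=\lambda\sqrt n\,(Xd/\theta'+\xi\varphi)$.
Now~\eqref{eq:init} follows from~\eqref{eq:weighted}.
\end{proof}

\subsection{The Bayes-optimal limit for \texorpdfstring{$\Z_2$}{Z2} synchronization}

In this subsection, constants may depend on $\lambda$.
Let $X_\star=\E[vv^\top\mid X]$.
The TAP free energy is an even function $F$ on $(-1,1)^n$ with gradient
\[
\nabla F(m)=\operatorname{arctanh}(m)+\Psi(m),\qquad\Psi(m)=-\lambda Xm+\lambda^2(1-\|m\|^2/n)m .
\]
We use two known facts, each holding with high probability for every fixed $\lambda>1$.
\begin{itemize}
\item There are constants $\varrho,\tau>0$ and a critical point $m_\star$ of $F$ such that $\|m_\star m_\star^\top-X_\star\|_F=o(n)$ and $\nabla^2F\succeq\tau I$ within distance $\varrho\sqrt n$ of $m_\star$~\cite[Theorem 2.1]{CFM23}.
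\item For each $\iota>0$, after a constant number of steps, spectrally started AMP with $\tanh$ denoisers has an output $x$ with $\|xx^\top-X_\star\|_F\le\iota n$ (\cite{DAM17,MV21}; see~\cite[Section 1.1]{CFM23}). Using deterministic Onsager coefficients changes $x$ by $o(\sqrt n)$~\cite[Remark 2.4]{FVRS22}.
\end{itemize}
Following~\cite{CFM23}, we run AMP and then a local descent method.

\begin{proof}[Proof of Corollary~\ref{cor:bayes}]
Since $\min_\pm\|x\pm m_\star\|^2\le\sqrt2\|xx^\top-m_\star m_\star^\top\|_F$, these facts and Theorem~\ref{thm:main} give, for small $\eps$, a point $m\in(-1,1)^n$ within $\varrho\sqrt n/4$ of $\pm m_\star$. By symmetry assume the sign is $+$.

Let $M\ge\tau$ be a constant bounding the Lipschitz constant of $\Psi$ on the cube, and let $s=\tau/M^2$.
By Theorem~\ref{thm:mult} we can compute $\Psi(m)+e$ with $\|e\|\le K\sqrt k$.
Define the next iterate coordinate-wise by
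\[
m^++s\operatorname{arctanh}(m^+)=m-s(\Psi(m)+e).
\]
Write $d=m-m_\star$ and $d^+=m^+-m_\star$.
The map on the left has a $1$-Lipschitz inverse, and $m_\star$ is a fixed point when $e=0$.
So $\|d^+\|\le2\|d\|+s\|e\|<\varrho\sqrt n$, and hence $\langle\nabla F(m^+),d^+\rangle\ge\tau\|d^+\|^2$.
The update reads $d^+-d+s\nabla F(m^+)=s(\Psi(m^+)-\Psi(m)-e)$. Its inner product with $d^+$ gives
\[
\tfrac12\big(\|d^+\|^2-\|d\|^2+\|d^+-d\|^2\big)+s\tau\|d^+\|^2\le s\big(M\|d^+-d\|+\|e\|\big)\|d^+\|.
\]
By the AM-GM inequality, $(1+s\tau/2)\|d^+\|^2\le\|d\|^2+2s\|e\|^2/\tau$.
For small $\eps$, the iterates thus stay within $\varrho\sqrt n/4$ of $m_\star$, and after $O(\log n)$ steps they reach $\|\hat m-m_\star\|^2\le Kk$.
Finally, $\|\hat m\hat m^\top-m_\star m_\star^\top\|_F\le2\sqrt n\|\hat m-m_\star\|$.
\end{proof}

\section{Computational and Statistical Limits}

\subsection{Efficient algorithms}

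We use the following case of a theorem of Sohn and Wein~\cite[Theorem 1.1]{SW25}.
Let $\chi\in\{0,1\}^n$ have i.i.d.\ $\mathrm{Ber}(\rho)$ entries, and let $W$ be symmetric with i.i.d.\ $N(0,1)$ entries on and above the diagonal.
If $\rho=o(1)$ and $n$ is large, then every polynomial $f$ of degree at most $c\rho^2n$ satisfies
\begin{equation}\label{eq:sw}
\E\Big(f\Big(\frac{\chi\chi^\top}{2\rho\sqrt n}+W\Big)-\chi_1\Big)^2\ge\rho-C\rho^2 .
\end{equation}
As this holds along every sequence $\rho\to0$, the lower bound $\rho/2$ holds for all small enough $\rho$ and large enough $n$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\textbf{Planted clique.}
Suppose the algorithm achieves $\|\hat x-X\one\|^2\le\delta^4\sqrt n$, where $\delta\to0$.
We may assume $\delta\ge1/\log n$.
Let $A^0$ be the $\pm1$ adjacency matrix of $G(n,\frac12)$, and let $A$ result from planting a clique $S$ of size $\lceil\delta\sqrt n\rceil$.
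Given $A$, sample $v$ and $G'\sim\GOE(n)$, and set
\[
Y_{ij}=\tfrac\lambda nv_iv_j+A_{ij}|G'_{ij}|\quad(i\ne j),\qquad Y_{ii}=\tfrac\lambda nv_i^2+G'_{ii}.
\]
The same formula with $A^0$ in place of $A$ defines a spiked Gaussian matrix $X$, and $E=Y-X$ is supported on $S\times S$.

The vector $E\one$ vanishes outside $S$.
For $i\in S$, its $i$th entry is a sum of $|S|-1$ independent subgaussian terms of mean $\sqrt{2/(\pi n)}$.
With high probability, all these entries exceed $\delta/2$.
Let $\hat S$ be the set where $Y\one-\hat x$ exceeds $\delta/4$.
Then $|\hat S\triangle S|\le16\delta^2\sqrt n=o(|S|)$.
With high probability, no vertex outside $S$ has more than $0.6|S|$ neighbors in $S$.
So $S$ is exactly the set of vertices with at least $0.8|S|$ neighbors in $\hat S$.

\textbf{Low-degree polynomials.}
Let $\rho=\eps/2$ and $Y=X+\chi\chi^\top/(2\rho n)$, with $\chi$ independent of $X$.
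The support $S$ of $\chi$ has size at most $\eps n$ with high probability.
The map $g(Y)=2(Y\one-\hat x(Y))$ has degree at most $D$, and
\[
g(Y)-\chi=\Big(\frac{|S|}{\rho n}-1\Big)\chi-2(\hat x-X\one).
\]
The first term has expected squared norm $O(1)$.
The matrix $\sqrt n\,Y$ is the observation in~\eqref{eq:sw} plus an independent spike and independent diagonal noise.
Averaging $g$ over these increases neither its degree nor its error.
Hence $\E\|g(Y)-\chi\|^2\ge\rho n/2$, which gives $\E\|\hat x-X\one\|^2\ge c\eps n$.
\end{proof}

\subsection{Unbounded computation}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
\textbf{Upper bound.}
Let $\omega=K\Lambda\ell(2\eps)$, so that $\|X\|_{(2k)}\le\omega$.
Search for a set $S'$ of size at most $k$ such that $X'=Y-Y_{S',S'}$ satisfies $\|X'\|_{(2k)}\le2\omega$.
One exists, since $S'=S$ gives $X'=X-X_{S,S}$.
Then run AMP on $X'$.

The difference $X'-X$ is supported on the principal minor indexed by $S\cup S'$, so its norm is at most $3\omega$.
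By Proposition~\ref{prop:deloc},
\[
\|(X'-X)x^t\|\le3\omega\|x^t\|_{(2k)}\le K\Lambda r^t\ell(\eps)^2\sqrt n .
\]
For a spectral start and small $\eps$, Weyl's inequality puts all eigenvalues of $X'$ except the largest below $(1-\gamma/2)\theta$.
So its top eigenvector is within $C\|(X'-X)\varphi\|/(\gamma\theta)\le K\ell(\eps)^2$ of $\pm\varphi$.
Since $\|X'\|\le4\Lambda$, Lemma~\ref{lem:stab} applies with $\zeta=K\ell(\eps)^2\sqrt n$.

\textbf{Lower bound.}
Let $N=\lfloor n/4\rfloor$ and $m=\lfloor k/4\rfloor$.
For $j\le2N$ let $u_j=(\mathbf e_{2j-1}-\mathbf e_{2j})/\sqrt2$; these vectors are orthonormal and orthogonal to $\one$.
For small $\eps$, a unit-variance Gaussian of any mean has square at least $\log\frac1\eps$ with probability at least $4\eps$.
So among $N$ independent such variables, with high probability at least $m$ are this large.

Put $z=X\one$. Given $v$, the $\langle u_j,z\rangle$ are independent unit-variance Gaussians.
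Choose the $m$ indices $j\le N$ with the largest $|\langle u_j,z\rangle|$, and let $w$ be the normalized projection of $z$ onto the span of these $u_j$.
With high probability, $\langle w,z\rangle^2\ge m\log\frac1\eps$.

Condition on $v$ and $z$.
The compression of $G$ to $\one^\perp$ is independent of them.
Hence the variables $\xi_j=u_j^\top Gw$, for $N<j\le2N$, are i.i.d.\ $N(0,1/n)$ and independent of $G-\sum_{j>N}\xi_j(u_jw^\top+wu_j^\top)$.
Let $J$ index the $m$ largest $|\xi_j|$, so that with high probability $\xi_j^2\ge\frac1n\log\frac1\eps$ on $J$. The adversary presents
\[
Y=X-\sum_{j\in J}\xi_j(u_jw^\top+wu_j^\top),
\]
which alters a principal minor of size at most $4m\le k$.

Given $Y,v,z,J$ and the $|\xi_j|$, the signs of $(\xi_j)_{j\in J}$ are independent and uniform.
For $j\in J$,
\[
\langle u_j,X^2\one-\one\rangle=\langle u_j,Yz\rangle+\xi_j\langle w,z\rangle .
\]
So with high probability, any estimator errs by at least $|\xi_j\langle w,z\rangle|$ in at least $m/3$ of these orthogonal directions.
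Its squared error is at least $\frac{m^2}{3n}\log^2\frac1\eps\ge cn\eps^2\log^2\frac1\eps$.
\end{proof}

\section{Making AMP Robust to Strong Contamination}

Let $\clip_a$ truncate each entry of a vector or matrix to $[-a,a]$.
We clip the iterates, as in~\cite{IS25}, and also the matrix.
We use Lata{\l}a's inequality~\cite{Lat05} in this form: an $n\times n$ matrix with independent centered entries whose fourth moments are at most $\delta^4/n^2$ has expected norm at most $C\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Put $\tau=\sqrt{\log(1/\eta)}$.
Let $X'$ and $Y'$ be $X$ and $Y$ clipped at $C_1\tau/\sqrt n$, for a large absolute constant $C_1$.
Then $F=Y'-X'$ has at most $\eta n^{3/2}$ nonzero entries, each of size at most $C\tau/\sqrt n$.

\textbf{Clipping barely changes $X$.}
Condition on $v$. With high probability $\|v\|^2\le2n$, and all $s_{ij}=\lambda v_iv_j/\sqrt n$ lie in $[-1,1]$.
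We have $\sqrt n(X-X')_{ij}=\psi(\sqrt nG_{ij}+s_{ij})$, where $\psi(u)=u-\clip_{C_1\tau}(u)$ is odd and $1$-Lipschitz.
By Gaussian tails, this variable has mean at most $\eta^2|s_{ij}|$ in magnitude and fourth moment at most $\eta^8$.
So $\|\E(X-X')\|_F\le2\lambda\eta^2$.
Lata{\l}a's inequality, applied to the upper and lower triangles, bounds the expected norm of the centered part by $C\eta^2$.
That norm is an $O(n^{-1/2})$-Lipschitz function of standard Gaussians, so it concentrates.
Thus for small $\eta$, with high probability $\|X-X'\|\le\Lambda\eta$.

\textbf{Products.}
Let $x=x^t$ and $a=Kr^t\tau$.
By Proposition~\ref{prop:deloc}, at most $\eta n$ entries of $x$ or of $Xx/\Lambda$ exceed $a$ in magnitude, and clipping at $a$ moves either vector by at most $a\sqrt{\eta n}$.
Given $y$, we compute
\[
y'=\clip_a(y),\qquad z=\clip_{\Lambda a}(Y'y').
\]
The vector $z-\clip_{\Lambda a}(X'y')$ has $\ell_\infty$ norm at most $2\Lambda a$ and $\ell_1$ norm at most $\|Fy'\|_1\le Ca\tau\eta n$.
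Its squared Euclidean norm is at most the product of these.
With $\zeta=K\sqrt{\eta\tau^3}$, the triangle inequality gives
\begin{equation}\label{eq:strong}
\|z-Xx\|\le\|X'(y'-x)\|+\Lambda r^t\zeta\sqrt n .
\end{equation}
Since $\clip_a$ is the projection onto a cube, both $\|y'-x\|$ and $\|y'-y\|$ are at most $\|y-x\|+a\sqrt{\eta n}$.
As $\|X'\|\le4\Lambda$, Lemma~\ref{lem:stab} now gives the upper bound, provided $\|y^0-x^0\|\le K\zeta\sqrt n$.

\textbf{Spectral start.}
Let $S$ be the set of rows of $F$ with more than $\sqrt{\eta n}$ nonzero entries.
Then $|S|\le\sqrt\eta\,n$, and bounding absolute row sums gives $\|F_{\bar S,\bar S}\|\le C\tau\sqrt\eta$.
So Lemma~\ref{lem:warm} applies to $Y'$.

Now take $x=\sqrt n\varphi$ and $y=\sqrt n\,w$, where $w$ is a unit vector with $\|w-\varphi\|\le\gamma/8$.
Then $|\langle\varphi,y-x\rangle|\le\frac\gamma{16}\|y-x\|$.
The vector $y'-y$ is $(n/a^2)$-sparse, and $\|\varphi\|_{(n/a^2)}\le\gamma/8$ for small $\eta$.
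Hence $|\langle\varphi,y'-x\rangle|\le\frac\gamma4\|y-x\|+a\sqrt{\eta n}$, and
\[
\tfrac1\theta\|X'(y'-x)\|\le(1-\gamma+2\eta)\|y'-x\|+|\langle\varphi,y'-x\rangle|\le(1-\tfrac\gamma2)\|y-x\|+2a\sqrt{\eta n}.
\]
By~\eqref{eq:strong} with $t=0$, Lemma~\ref{lem:power} applies to $z/\sqrt n$ and yields $\|w-\varphi\|\le K\zeta$.

\textbf{Erasing the spike.}
Given $v$, the total variation distance between the laws of $X_{ij}$ and $G_{ij}$ is at most $|s_{ij}|/\sqrt{2\pi}$.
The adversary applies an optimal coupling independently to each entry with $i\le j$.
The result is distributed as $\GOE(n)$ for every $v$, so it is independent of $v$.
The expected number of changed entries is at most $\lambda\sqrt n\|v\|^2/\sqrt{2\pi}$.
By a Chernoff bound, the number is at most $\lambda n^{3/2}$ with high probability.
\end{proof}

Against this adversary, every estimate is asymptotically uncorrelated with $v-\E[V]\one$.
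So no AMP output having constant correlation with that vector can be recovered with vanishing relative error.

\begin{thebibliography}{DKPP23}\small

\bibitem[BBP05]{BBP05} J.~Baik, G.~Ben Arous, S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 2005.

\bibitem[BM11]{BM11} M.~Bayati, A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inf. Theory}, 2011.

\bibitem[BN11]{BN11} F.~Benaych-Georges, R.~R.~Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.}, 2011.

\bibitem[CFM23]{CFM23} M.~Celentano, Z.~Fan, S.~Mei. Local convexity of the TAP free energy and AMP convergence for $\Z_2$-synchronization. \emph{Ann. Statist.}, 2023. arXiv:2106.11428.

\bibitem[CL21]{CL21} W.-K.~Chen, W.-K.~Lam. Universality of approximate message passing algorithms. \emph{Electron. J. Probab.}, 2021.

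\bibitem[DAM17]{DAM17} Y.~Deshpande, E.~Abbe, A.~Montanari. Asymptotic mutual information for the balanced binary stochastic block model. \emph{Inf. Inference}, 2017.

\bibitem[DdHS23]{DdHS23} J.~Ding, T.~d'Orsi, Y.~Hua, D.~Steurer. Reaching Kesten-Stigum threshold in the stochastic block model under node corruptions. arXiv:2305.10227.

\bibitem[DHL19]{DHL19} Y.~Dong, S.~B.~Hopkins, J.~Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. \emph{NeurIPS}, 2019.

\bibitem[DKK+16]{DKK16} I.~Diakonikolas, G.~Kamath, D.~Kane, J.~Li, A.~Moitra, A.~Stewart. Robust estimators in high dimensions without the computational intractability. \emph{FOCS}, 2016.

\bibitem[DKPP23]{DKPP23} I.~Diakonikolas, D.~Kane, A.~Pensia, T.~Pittas. Nearly-linear time and streaming algorithms for outlier-robust PCA. arXiv:2305.02544.

\bibitem[FVRS22]{FVRS22} O.~Feng, R.~Venkataramanan, C.~Rush, R.~Samworth. A unifying tutorial on approximate message passing. \emph{Found. Trends Mach. Learn.}, 2022.

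\bibitem[HHM+26]{HHM26} S.~B.~Hopkins, Y.~Hua, S.~Mohanty, A.~Rajaraman, D.~Steurer. Optimal robust community detection. arXiv:2611.25157.

\bibitem[IS24]{IS24} M.~Ivkov, T.~Schramm. Semidefinite programs simulate approximate message passing robustly. arXiv:2311.09017.

\bibitem[IS25]{IS25} M.~Ivkov, T.~Schramm. Fast, robust approximate message passing. arXiv:2411.02764.

\bibitem[IS26]{IS26} M.~Ivkov, T.~Schramm. Easy, robust approximate message passing for planted spike models. arXiv:2606.00500.

\bibitem[Lat05]{Lat05} R.~Lata{\l}a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.}, 2005.

\bibitem[MV21]{MV21} A.~Montanari, R.~Venkataramanan. Estimation of low-rank matrices via approximate message passing. \emph{Ann. Statist.}, 2021.

\bibitem[SW25]{SW25} Y.~Sohn, A.~S.~Wein. Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407.

\end{thebibliography}

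\appendix
\section{Properties of Spiked Matrices and AMP Iterates}\label{app}

\subsection{Spectral properties}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
Let $u=v/\sqrt n$.
By the law of large numbers, $\|u\|\to1$ and $|v|_p\le K$.
So $\|u\|_{(hn)}\le Kh^{1/4}$ by~\eqref{eq:holder}.
Since $\|G\|\to2$, we have $\|X\|\le3\Lambda$.
For $\lambda>1$ it is known that $\theta\to\lambda+1/\lambda$ and $\langle\varphi,u\rangle^2\to1-\lambda^{-2}$, and that all other eigenvalues have magnitude at most $2+o(1)$~\cite{BBP05,BN11}.
This gives the second part.

For a fixed unit vector $z$, we have $Gz\sim N(0,(I+zz^\top)/n)$.
Thus, given $v$ with $\|u\|\le2$, each of $z^\top Gz$, $z^\top Gu$ and $\|Gz\|^2-1$ exceeds $t\ge2/n$ in magnitude with probability at most $2e^{-cn\min(t,t^2)}$.
For $s=hn\in[n]$, take a $\frac14$-net of the unit sphere on each support of size $s$.
There are at most $(9en/s)^s$ points in total.
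Set $t=C\ell(h)$ and take a union bound over these points and over $s$.
Since $\sum_s(en/s)^{-s}=o(1)$, with high probability
\[
\|G\|_{(hn)},\quad\|Gu\|_{(hn)},\quad\|G^2-I\|_{(hn)}\ \le\ C\ell(h)\qquad\text{for all }h\in(0,1].
\]
The first part now follows from $\|u\|_{(hn)}^2\le K\ell(h)$ and the identities $X=G+\lambda uu^\top$ and
\[
X^2-I=(G^2-I)+\lambda(Guu^\top+uu^\top G)+\lambda^2\|u\|^2uu^\top.\qedhere
\]
\end{proof}

\subsection{Delocalization}

\begin{proof}[Proof of Proposition~\ref{prop:deloc}]
Let $\Omega$ be the set of pairs $(v,G)$ with $\|v\|\le2\sqrt n$ and $\|X\|\le3\Lambda$ which, for a spectral start, also satisfy part 2 of Proposition~\ref{prop:spec}.
This set has probability $1-o(1)$ and is invariant under permuting coordinates.
Choose the sign of $\varphi$ so that $\langle\varphi,v\rangle>0$; the other sign is handled identically.
Let $F(v,G)$ be $x^t$ or $Xx^t/\Lambda$. It is permutation-equivariant.

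\textbf{$F$ is Lipschitz.}
For two pairs in $\Omega$, define their distance $\Delta$ by $\Delta^2=\|v-v'\|^2+n\|G-G'\|_F^2$.
Then $\|X-X'\|\le5\Lambda\Delta/\sqrt n$.
By the Davis--Kahan theorem, $\min_\pm\|\varphi\pm\varphi'\|\le K\Delta/\sqrt n$.
If the minimum is attained by $\varphi+\varphi'$, then
\[
2\gamma\sqrt n\le\langle\varphi,v\rangle+\langle\varphi',v'\rangle\le2\sqrt n\|\varphi+\varphi'\|+\Delta\le K\Delta .
\]
So in either case $\sqrt n\|\varphi-\varphi'\|\le K\Delta$.
Apply Lemma~\ref{lem:stab} with $z^t=X'y^t$ and $\zeta=K\Delta$.
It shows that on $\Omega$, the map $F$ is $A$-Lipschitz and has norm at most $A\sqrt n$, where $A=Kr^t$.

Extend $F$ to all pairs by Kirszbraun's theorem, project onto the ball of radius $A\sqrt n$, and average $\Pi^\top F(\Pi v,\Pi G\Pi^\top)$ over permutation matrices $\Pi$.
The resulting map is equivariant, obeys the same two bounds everywhere, and is unchanged on $\Omega$.

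\textbf{The mean.}
The map $m(v)=\E_GF(v,G)$ is equivariant and $A$-Lipschitz.
Swapping $v_i$ and $v_j$ therefore shows that $|m_i-m_j|\le A|v_i-v_j|$.
Average over $j$, using $\|m\|\le A\sqrt n$ and $\|v\|\le2\sqrt n$, to get $|m_i|\le A(3+|v_i|)$.
In particular $|m|_p\le KA$ with high probability.

\textbf{The fluctuations.}
For a fixed unit $z$, Gaussian concentration gives $\Pr[\langle z,F-m\rangle>a\mid v]\le e^{-a^2/(4A^2)}$.
The nets from the previous proof then show that, with high probability, $\|F-m\|_{(hn)}\le CA\ell(h)\sqrt n$ for all $h$.
Hence the $s$th largest entry of $F-m$ in magnitude is at most $CA\sqrt{\log(en/s)}$, and so $|F-m|_p\le KA$.
This proves the moment bound.
If $V$ is subgaussian, the same nets applied to $v-\E[V]\one$ give $\|v\|_{(hn)}\le K\ell(h)\sqrt n$.
Together with the bound on $|m_i|$, this proves the second claim.
\end{proof}

\end{document}
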